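\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\ch}{\mathrm{ch}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Inf}{\mathrm{Inf}}
\newcommand{\Dec}{\mathrm{Dec}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{A Seeded PCP and the Hardness of Approximating the Choice Number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A graph is $k$-choosable if it can be properly colored from any lists of $k$ colors placed at its vertices. We prove that there is a constant $c>0$ such that, for every large enough fixed $k$, it is NP-hard to distinguish $k$-choosable graphs from graphs that are not even $2^{ck}$-colorable. This is optimal up to the value of $c$, because the greedy algorithm colors every $k$-choosable graph from lists of size $2^{(1+o(1))k}$. The reduction is deterministic and starts from $d$-to-$1$ games with perfect completeness. Its main component is a PCP whose satisfiable instances have a random satisfying assignment that keeps drawing new random bits along a typical walk in the constraint graph.
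\end{abstract}

\section{Introduction}

A {\em list assignment} for a graph $G$ gives each vertex $y$ a set $L(y)$ of colors. The graph is {\em $k$-choosable} if, whenever all lists have size $k$, there is a proper coloring in which every vertex receives a color from its own list. The least such $k$ is the {\em choice number} $\ch(G)$, also called the list chromatic number. It was introduced by Vizing~\cite{Vizing} and by Erd\H{o}s, Rubin and Taylor~\cite{ERT}. Making all lists equal shows that $\ch(G)$ is at least the chromatic number $\chi(G)$.

The choice number has an approximation algorithm whose guarantee does not depend on the size of the graph. Repeatedly remove a vertex of minimum degree, and let $D$ be the largest degree seen at a removal. Coloring greedily in the reverse order gives $\ch(G)\le D+1$. In the other direction, Alon~\cite{Alon93,Alon00} proved that a subgraph of minimum degree $D$ forces $\ch(G)=\Omega(\log D)$, and Saxton and Thomason~\cite{ST} sharpened this to $\ch(G)\ge(1-o(1))\log_2D$. So for every $k$-choosable graph one can certify in linear time that $\ch(G)\le 2^{(1+o(1))k}$. Is the exponential loss necessary, or can a more careful algorithm certify a bound that is polynomial, or at least subexponential, in $k$?

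We show that the loss is necessary. There is an absolute constant $c>0$ such that, for every large enough fixed $k$, it is NP-hard to distinguish $\ch(G)\le k$ from $\ch(G)>2^{ck}$. Unless $\mathrm{P}=\mathrm{NP}$, the best bound that can be certified in polynomial time is therefore $2^{\Theta(k)}$.

\subsection*{Previous Hardness Results}

Erd\H{o}s, Rubin and Taylor~\cite{ERT} characterized the $2$-choosable graphs, and showed that choosability with prescribed list sizes is $\Pi_2^p$-complete. Deciding $k$-choosability is $\Pi_2^p$-complete for each $k\ge3$, even on bipartite graphs~\cite{GT}, and Gutner~\cite{Gutner} proved hardness on planar graphs. These results concern the exact problem. On $n$-vertex graphs the choice number and the chromatic number differ by a factor $O(\log n)$, so the $n^{1-\varepsilon}$ hardness of coloring~\cite{FK,Zuckerman} carries over. In those instances, however, the choice number grows with $n$. For fixed $k$ we know of no earlier result with a gap superpolynomial in $k$.

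The closest work concerns ordinary coloring. Dinur, Mossel and Regev~\cite{DMR}, and then Guruswami and Sandeep~\cite{GS}, reduced $d$-to-$1$ games with perfect completeness to the problem of coloring an $O(1)$-colorable graph with any constant number of colors. The hardness of these games was recently established by Fei, Minzer and Wang~\cite{FMW} for $d=4$ and by OpenAI~\cite{OpenAI1} for $d=2$. Either theorem can serve as our starting point. It is now also known to be NP-hard to find an independent set of constant density in a $3$-colorable graph~\cite{OpenAI2}.

These reductions give no useful bound on the choice number in the yes case. To have any chance of an exponential gap, one must first bring the degree $\Delta$ down to a polynomial in the number of colors being ruled out, which can be done by sampling edges as in~\cite{Trevisan,AKS}. One would then like to say that an $O(1)$-colorable graph of maximum degree $\Delta$ is $O(\log\Delta)$-choosable. For bipartite graphs this is a conjecture of Alon and Krivelevich~\cite{AK}, to which Yu and Yu~\cite{YY} have recently given a counterexample. So the bound has to come from the structure of the reduction.

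\subsection*{Our result and techniques}

The difficult part of our reduction is its completeness. The classical way to color from lists~\cite{ERT,Alon92} is to give each color a random independent set, and to let a vertex use a color if it lies in that color's set. If each set contains each vertex with constant probability, then a vertex with $k$ colors is left with none of them with probability $2^{-\Omega(k)}$. Were these failures independent, then for $k\gg\log\Delta$ they would form only small clusters, which could be repaired separately as in Beck's approach to the local lemma~\cite{Beck}. But if the independent sets are the classes of a single coloring, then one random choice decides the fate of a color throughout the graph, and the failures can fill a dense subgraph.

\medskip\noindent{\bf The Seeded PCP.~}
We remove this correlation by building many satisfying assignments into the PCP. Each variable carries a tuple of {\em seeds}, and a constraint changes one entry of the tuple. Every way of writing a bit on each seed extends a satisfying assignment of the original game to one of the new PCP. When the bits are random, a walk in the constraint graph sees a new random bit each time it reaches a new seed. Since only one seed changes at a time, the fibers of the constraints merely double in size, however long the tuple is. Constraints between tuples that differ in a single entry also join consecutive layers in the multilayered PCP of Dinur, Guruswami, Khot and Regev~\cite{DGKR}, and our soundness proof uses a form of their weak-density property. Here the entries of the tuple serve to supply randomness in the yes case.

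We compose this PCP with the Long Code~\cite{BGS} as in~\cite{DMR,GS}. A random satisfying assignment then gives a random independent set. We show that along almost every walk, it obeys the same kind of lower-tail bound as a set whose elements are chosen independently.

\subsection*{Sparsification}

A bound for almost every walk is not enough, because the lists are chosen by an adversary. We sample $2^{O(k)}$ edges per vertex, and delete one edge from every exceptional walk and every short cycle that survives. Very few edges are lost, so soundness is preserved. The tail bound now holds on {\em every} path of a certain logarithmic length. A union bound shows that the edges touching failed vertices form a forest, and a forest is $2$-choosable.

To make the sampling deterministic we combine the method of conditional expectations with a log-determinant potential. Matrix potentials for sparsification go back to Batson, Spielman and Srivastava~\cite{BSS}, and deterministic sparsifiers with additive error appear in~\cite{BST,LZ}. We give a short proof of a version that also controls the exceptional walks.

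\subsection*{Strength of the gap}

In the yes case our graphs are $64$-colorable as well as $k$-choosable. In the no case they have no independent set of density $2^{-ck}$. So it is NP-hard to color a $k$-choosable graph with $2^{ck}$ colors, even when all lists are the same. The graphs have maximum degree $2^{O(k)}$ and logarithmic girth. We do not determine the optimal constant in the exponent. The proof, which we have not optimized, gives $c$ around $10^{-6}$, while the greedy algorithm rules out any $c>1$ unless $\mathrm{P}=\mathrm{NP}$.

\subsection*{Organization}

Section~\ref{sec:tools} collects the facts we need about the Long Code and expanders, and proves the sampling lemma. The seeded PCP is built in Section~\ref{sec:pcp}. Section~\ref{sec:graph} turns it into a graph and proves the main theorem.

\section{Long Codes, Expanders and Sampling}
\label{sec:tools}

Write $[n]=\{0,\ldots,n-1\}$. Inner products of functions are taken under the uniform measure, and $J$ denotes the stochastic matrix whose entries are all equal. Throughout the paper,
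\[ d=2,\qquad q=16d^2,\qquad \Omega=[q]^{2d}. \]
Every proof is equally valid for $d=4$, in which case $q$ is $256$ rather than $64$.

We start with a Markov chain that moves between tuples with no common entry. Such chains were used in~\cite{DMR,GS}. With $q$ as large as ours there is a simple explicit one.

\begin{lemma}\label{lem:chain}
There is a symmetric stochastic matrix $P$ on $\Omega$, with rational entries and $\|P-J\|\le\frac12$, such that for every $x\in\Omega$, each entry of $y\sim P(x,\cdot)$ is uniform among the elements of $[q]$ that do not occur in $x$.
\end{lemma}
\begin{proof}
Let $Q$ be the set of entries of $x$. Draw $y\in\Omega$ uniformly, and keep it if it has no entry in $Q$. Otherwise discard it, and obtain $y$ by applying a uniformly random injection $Q\to[q]\setminus Q$ to the entries of $x$. The statement about the entries of $y$ holds by symmetry.

The first case contributes $q^{-2d}$ to $P(x,y)$ for each pair with no common entry. The second contributes only to such pairs that also have the same pattern of equal entries, and its contribution depends only on $|Q|$. Hence $P$ is symmetric. The second case occurs with probability at most $(2d)^2/q=\frac14$, so each row of the symmetric matrix $P-J$ has $\ell_1$-norm at most $\frac12$. This bounds its operator norm.
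\end{proof}

For a function $f$ on $\Omega^n$, the influence $\Inf_i(f)$ is the expected variance of $f$ in coordinate $i$ when the other coordinates are fixed at random.

\begin{theorem}[Mossel~\cite{Mossel}]\label{thm:mossel}
For every $\eta>0$ there is a $\tau>0$, independent of $n$, with the following property. If $f,g:\Omega^n\to[0,1]$ satisfy $\min(\Inf_i(f),\Inf_i(g))\le\tau$ for all $i$, then
\[ \ip{f}{P^{\otimes n}g}\ \ge\ \underline\Gamma(\E f,\E g)-\eta . \]
Here $\underline\Gamma(\mu,\mu')=\Pr[X\le t,\ Y\ge t']$, where $X,Y$ are standard Gaussians with correlation $\frac12$, $\Pr[X\le t]=\mu$ and $\Pr[Y\ge t']=\mu'$.
\end{theorem}

This is the main theorem of~\cite{Mossel} for two functions, with the relaxed influence condition stated right after it (Section~1.7 of the arXiv version). Borell's reverse hypercontractive inequality~\cite{Borell,MORSS} states that $\E[F(X)F'(Y)]\ge(\E\sqrt F)^2(\E\sqrt{F'})^2$ for these Gaussians and nonnegative $F,F'$. In particular,
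\begin{equation}\label{eq:borell}
\underline\Gamma(\mu,\mu')\ge(\mu\mu')^2 .
\end{equation}

\begin{definition}\label{def:step}
Let $\Lambda$ be a finite ordered set, and let $\phi,\phi':\Lambda\to\Lambda_0$ be maps all of whose fibers have size $2d$. A {\em $(\phi,\phi')$-step} from $x\in[q]^\Lambda$ produces $x'\in[q]^\Lambda$ as follows: independently for each $i\in\Lambda_0$, the restriction of $x'$ to $\phi'^{-1}(i)$ is obtained by a step of $P$ from the restriction of $x$ to $\phi^{-1}(i)$.
\end{definition}

If $x$ is uniform then so is $x'$, and $x$ is obtained from $x'$ by a $(\phi',\phi)$-step. Also, $x(z)\ne x'(z')$ whenever $\phi(z)=\phi'(z')$. The next lemma is the decoding argument of~\cite{DMR}. It matters to us that its lower bound is polynomial in the density.

\begin{lemma}\label{lem:decode}
For every $\mu\in(0,1)$ there is a $K=K(\mu)\ge1$ such that, for every $\Lambda$, each $F\subseteq[q]^\Lambda$ can be assigned a set $\Dec(F)\subseteq\Lambda$ of size at most $K$ with the following property. Suppose that $F,F'$ have density at least $\mu$, that $\phi,\phi'$ are as in Definition~\ref{def:step}, and that $\phi(\Dec(F))\cap\phi'(\Dec(F'))=\emptyset$. Then a $(\phi,\phi')$-step from a uniform $x$ satisfies $\Pr[x\in F,\ x'\in F']\ge\mu^4/2$.
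\end{lemma}
\begin{proof}
Let $\eta=\mu^4/4$ and take $\tau$ from Theorem~\ref{thm:mossel}. Let $f=\sum_{S\subseteq\Lambda}f_S$ be the orthogonal (Efron--Stein) decomposition of the indicator of $F$. Put
\[ \iota_z(f)=\sum_{S\ni z}(1-\eta)^{|S|/d}\|f_S\|^2,\qquad \Dec(F)=\{z:\iota_z(f)>\tau/(2d)\}. \]
Since $\sum_z\iota_z(f)\le\max_j je^{-\eta j/d}\le d/\eta$, this set has size at most $2d^2/(\eta\tau)$.

Use the fibers of $\phi$ to view $f$ as a function on $\Omega^{\Lambda_0}$. Resampling each fiber with probability $\eta$ and averaging gives $\tilde f=\sum_S(1-\eta)^{|\phi(S)|}f_S$, which takes values in $[0,1]$ and has the same mean as $f$. As $2|\phi(S)|\ge|S|/d$,
\[ \Inf_i(\tilde f)=\sum_{S:\,i\in\phi(S)}(1-\eta)^{2|\phi(S)|}\|f_S\|^2\le\sum_{z\in\phi^{-1}(i)}\iota_z(f), \]
and this is at most $\tau$ unless $i\in\phi(\Dec(F))$. Define $g$ and $\tilde g$ in the same way from $F'$ and $\phi'$. Theorem~\ref{thm:mossel} and~(\ref{eq:borell}) give $\ip{\tilde f}{P^{\otimes\Lambda_0}\tilde g}\ge\mu^4-\eta$.

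The operator $P^{\otimes\Lambda_0}$ preserves the degree-$j$ part of the orthogonal decomposition over $\Omega^{\Lambda_0}$, and has norm at most $2^{-j}$ on it. Replacing $\tilde f,\tilde g$ by $f,g$ therefore changes the inner product by at most $\max_j2^{-j}(1-(1-\eta)^{2j})\le\eta$.
\end{proof}

We use expanders in the following standard form, obtained by taking an even power of a bounded-degree expander on $n$ vertices (see~\cite[Chapter~21]{AB}).

\begin{lemma}\label{lem:expander}
For every $\lambda>0$ there is an integer $D$ such that, for every $n\ge1$, one can construct in time polynomial in $n$ a symmetric, stochastic, positive semidefinite $n\times n$ matrix $X$ with $\|X-J\|\le\lambda$, whose entries are multiples of $1/D$.
\end{lemma}

We call $X$ a {\em $\lambda$-expander}. For a $t$-step walk on $X$ from a uniform vertex, and a set $S$ of density at most $\mu$,
\begin{equation}\label{eq:walks}
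\Pr[\mbox{the walk is closed}]\le 1/n+\lambda^t,\qquad \Pr[\mbox{the walk stays in }S]\le(\mu+\lambda)^t .
\end{equation}
Indeed, the first probability is $\tr(X^t)/n$. The second bound holds because the $S\times S$ submatrix of $X$ has norm at most $\mu+\lambda$.

Our last tool derandomizes the sampling of a sparse graph. An {\em arc} is an object with a tail and a head in $[n]$; different arcs may have the same ends. An arc is {\em inside} $I\subseteq[n]$ if its ends are two distinct elements of $I$.

\begin{lemma}\label{lem:sample}
Fix an integer $\kappa\ge8$ and let $M=\kappa^2n$. Let $\nu$ be an explicitly given rational distribution on arcs, and let $\nu[I]$ be the probability of an arc inside $I$. Let $Z\ge0$ be a rational-valued function on sequences of $M$ arcs. Suppose that, for independent samples from $\nu$, we have $\E Z\le n$, and that the expectation of $Z$ given any initial segment is computable in polynomial time. Then a deterministic polynomial-time algorithm finds a sequence of $M$ arcs in the support of $\nu$ such that $Z\le18n$ and every $I\subseteq[n]$ has at least $M\nu[I]-21\kappa n$ of these arcs inside it.
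\end{lemma}
\begin{proof}
For an arc $e$ with distinct ends $i,j$, let $B_e$ be the matrix with ones in positions $(i,j)$ and $(j,i)$ and zeros elsewhere. For a loop let $B_e=0$. Put $Y_e=B_e-\E_{f\sim\nu}B_f$. We maintain a positive definite matrix $A$, initially $\kappa$ times the identity, and choose the arcs one at a time.

Before each choice we make {\em repairs}: while some $(A^{-1})_{ii}$ exceeds $1/\kappa$, add $\kappa$ to $A_{ii}$. A repair multiplies $\det A$ by $1+\kappa(A^{-1})_{ii}>2$. It brings $(A^{-1})_{ii}$ below $1/\kappa$ and increases no diagonal entry of $A^{-1}$, so at most $n$ repairs are made before each choice.

After the repairs, every column of $A^{-1/2}$ has squared length at most $1/\kappa$. Hence $A^{-1/2}B_eA^{-1/2}$ has Frobenius norm at most $2/\kappa$, and $A^{-1/2}Y_eA^{-1/2}$ has Frobenius norm at most $4/\kappa\le\frac12$. So $A+Y_e$ is positive definite. Using $\ln(1+t)\ge t-t^2$ for $|t|\le\frac12$,
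\[ \ln\det(A+Y_e)\ge\ln\det A+\tr(A^{-1}Y_e)-16/\kappa^2 . \]
Let $\zeta_e$ be the change in the conditional expectation of $Z$ if $e$ is chosen next. Both $\zeta_e$ and $\tr(A^{-1}Y_e)$ have mean zero under $\nu$. Choose an arc in the support with $\tr(A^{-1}Y_e)\ge\zeta_e$, and replace $A$ by $A+Y_e$. The algorithm uses only rational numbers of polynomial length.

Suppose that $R$ repairs are made in total. The chosen $\zeta_e$ add up to $Z-\E Z$, so at the end
\[ \ln\det(A/\kappa)\ge R\ln2+(Z-n)-16n . \]
On the other hand $\tr(A/\kappa)=n+R$, because every $Y_e$ has zero diagonal. Applying $\ln t\le t/4+1/2$ to the eigenvalues gives $\ln\det(A/\kappa)\le n+R/4$. Thus $(\ln2-\frac14)R+Z\le18n$, which implies $Z\le18n$ and $R\le41n$. Finally, if $e(I)$ of the chosen arcs are inside $I$, then
\[ 0\le\one_I^{\mathsf T}A\one_I\le\kappa(n+R)+2e(I)-2M\nu[I], \]
and the bound on $e(I)$ follows.
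\end{proof}

\section{The Seeded PCP}
\label{sec:pcp}

\subsection{Starting Point -- The $d$-to-$1$ Games Theorem}

A map is {\em $d$-to-$1$} if all its fibers have size $d$. A {\em $d$-to-$1$ game} consists of a bipartite multigraph, alphabets $\Sigma$ and $\Sigma_0$ for its left and right vertices, and a $d$-to-$1$ map $\pi_e:\Sigma\to\Sigma_0$ for each edge $e$. A labeling of the vertices satisfies $e$ if $\pi_e$ sends the label of the left end to the label of the right end.

\begin{theorem}[\cite{OpenAI1} for $d=2$; \cite{FMW} for $d=4$]\label{thm:dto1}
For every $\sigma>0$ it is NP-hard to distinguish the following cases for a $d$-to-$1$ game whose alphabet sizes are bounded in terms of $\sigma$:
\begin{itemize}
\item {\bf Yes:} Some labeling satisfies every edge.
\item {\bf No:} Every labeling satisfies at most a $\sigma$ fraction of the edges.
\end{itemize}
\end{theorem}

It is convenient to pass to a symmetric form of the game.

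\begin{definition}
A {\em $j$-to-$j$ system} consists of a set $V$ of variables, an alphabet $\Sigma$, and a distribution on {\em constraints} $(v,v',\pi,\pi')$. Here $v,v'\in V$, and $\pi,\pi'$ are $j$-to-$1$ maps from $\Sigma$ onto a common set. We require that $v$ is uniform, that the distribution is invariant under exchanging $(v,\pi)$ with $(v',\pi')$, and that the transition matrix from $v$ to $v'$ is positive semidefinite.

A pair of assignments $a,a':V\to\Sigma$ satisfies the constraint if $\pi(a(v))=\pi'(a'(v'))$. An assignment $a$ {\em satisfies the system} if $(a,a)$ satisfies every constraint. The system is {\em $\sigma$-sound} if every pair satisfies a random constraint with probability at most $\sigma$. Its {\em degree} is the largest number of constraints with the same first variable.
\end{definition}

Every system is weakly dense in the following sense: for a set $S$ containing a $\mu$ fraction of the variables,
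\begin{equation}\label{eq:dense}
\Pr[v\in S,\ v'\in S]\ge\mu^2 .
\end{equation}
To see this, write $\one_S=\mu+g$. If $X$ is the transition matrix, the probability is $\mu^2+\ip{g}{Xg}$.

The next lemma is a routine degree reduction by expanders, as in~\cite{RVW,MR}.

\begin{lemma}\label{lem:system}
For every $\sigma>0$ it is NP-hard to distinguish satisfiable $d$-to-$d$ systems from $\sigma$-sound ones. This holds for explicitly given systems whose alphabet size and degree are bounded in terms of $\sigma$.
\end{lemma}
\begin{proof}
Take a game from Theorem~\ref{thm:dto1} with parameter $\sigma/2$, and let $\lambda=\sigma/(6|\Sigma|^3)$. The variables of the system are the edges of the game. Let $X_L$ be the block-diagonal matrix with a $\lambda$-expander on the edges at each left vertex, and define $X_R$ likewise for the right vertices. To sample a constraint, pick a uniform edge $e$, move to $f$ by $X_L$, then to $f'$ by $X_R$, then to $e'$ by $X_L$. Output $(e,e',\pi_f,\pi_{f'})$. This distribution is symmetric, the degree is bounded, and $X_LX_RX_L$ is positive semidefinite. If a labeling satisfies the game, then giving each edge the label of its left end satisfies the system.

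For $\alpha\in\Sigma$ and $i\in\Sigma_0$, let $\Pi_{\alpha,i}$ be multiplication by the indicator of $\{f:\pi_f(\alpha)=i\}$. A pair $a,a'$ satisfies a random constraint with probability
\[ \sum_{\alpha,\alpha',i}\ip{\Pi_{\alpha,i}X_L\one_{a=\alpha}}{X_R\,\Pi_{\alpha',i}X_L\one_{a'=\alpha'}} . \]
Replace every expander by the matrix $J$ of the same size. This changes each term by at most $3\lambda$, and the sum by at most $\sigma/2$. The new sum is the expected fraction of edges satisfied by the following random labeling of the game. A left vertex takes the label $a(e)$ of a random edge $e$ at it. A right vertex picks a random edge $f'$ at it, then a random edge $e'$ at the left end of $f'$, and takes $\pi_{f'}(a'(e'))$. In the no case this fraction is at most $\sigma/2$.
\end{proof}

\subsection{Seeding the Variables}

Let $\Psi$ be a $d$-to-$d$ system with variables $V$ and alphabet $\Sigma$. The construction has positive integer parameters $r$, $T$, $1/\theta$ and $m$, where $m\ge8r2^T$. The first three will be constants, and $m$ will be logarithmic in $|V|$. Set
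\[ H=\F_2^T\setminus\{0\},\qquad C=(6/\theta)^{8r},\qquad N=Cm,\qquad W=\theta^{-m}, \]
and fix $(1/C)$-expanders on $[N]$ and on $[W]$.

The variables of the {\em seeded system} $\Phi$ are the triples $\omega=(v,w,u)\in V\times[W]\times[N]^H$, and its alphabet is $\Lambda=\Sigma\times\F_2^T$. The elements of $H\times[N]$ are called {\em seeds}, and $\omega$ {\em holds} the seeds $(h,u_h)$ for $h\in H$. The coordinate $w$ serves only to make short cycles rare.

A random constraint $(\omega,\omega',\phi,\phi')$ at $\omega$, where $\omega'=(v',w',u')$, is sampled by the following independent choices.
\begin{enumerate}
\item Pick a random constraint $(v,v',\pi,\pi')$ of $\Psi$ with first variable $v$.
\item Obtain $w'$ from $w$ by an expander step.
\item Pick a uniform {\em direction} $h\in H$. Obtain $u'$ from $u$ by an expander step in coordinate $h$, leaving the other coordinates unchanged.
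\end{enumerate}
The maps of the constraint are
\[ \phi(\alpha,b)=\bigl(\pi(\alpha),\{b,b+h\}\bigr),\qquad \phi'(\alpha,b)=\bigl(\pi'(\alpha),\{b,b+h\}\bigr). \]
Note that the constraint determines its direction.

Given an assignment $a$ to $\Psi$ and a function $s$ from the seeds to $\F_2$, define an assignment to $\Phi$ by
\begin{equation}\label{eq:As}
a_s(v,w,u)=\Bigl(a(v),\ \sum_{h\in H}s(h,u_h)\,h\Bigr).
\end{equation}

A {\em random walk} in $\Phi$ starts at a uniform variable and repeatedly follows a random constraint. Call a step of a walk {\em fresh} if the variable it reaches holds a seed that no earlier variable of the walk holds, and {\em stale} otherwise.

\begin{theorem}\label{thm:seeded}
$\Phi$ is a $2d$-to-$2d$ system whose degree is bounded in terms of $r$, $T$, $\theta$ and the degree of $\Psi$. It has the following properties.
\begin{itemize}
\item {\bf Yes:} If $a$ satisfies $\Psi$, then $a_s$ satisfies $\Phi$ for every $s$.
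\item {\bf No:} If $\Psi$ is $\sigma$-sound, then so is $\Phi$.
\item {\bf Walks:} For $1\le t\le m$, a random walk of length $t$ is closed with probability at most $2\theta^t$. A random walk of length $m$ has more than $m/(4r)$ stale steps with probability at most $\theta^m$.
\end{itemize}
\end{theorem}
\begin{proof}
The maps $\phi,\phi'$ are $2d$-to-$1$, and each of the three choices is symmetric and has boundedly many outcomes. The transition matrix is the tensor product of the matrix of $\Psi$, the expander on $[W]$, and the average over $h$ of the expander acting in coordinate $h$. All three are positive semidefinite.

Across a constraint with direction $h$, the sum in~(\ref{eq:As}) changes by $0$ or by $h$. This proves the yes case. For the no case, take two assignments to $\Phi$ and condition on $w,w',u,u',h$. Their $\Sigma$-components become two assignments to $\Psi$, and the constraint of $\Psi$ still has its original distribution. It is satisfied whenever the constraint of $\Phi$ is.

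A closed walk is closed in the coordinate $w$. By~(\ref{eq:walks}) this has probability at most $\theta^m+C^{-t}\le2\theta^t$.

Now suppose that a walk of length $m$ has more than $m/(4r)$ stale steps. Each fresh step adds one seed, so its variables hold at most $|H|+m-m/(4r)\le j$ seeds, where $j=(1-\frac1{8r})m$. Hence all the entries of all the tuples $u$ on the walk lie in a set $S\subseteq[N]$ of size at most $j$. The number of such sets is
\[ \sum_{i\le j}\binom Ni\le C^j(1+1/C)^N\le C^je^m , \]
and each has density at most $1/C$. Given the directions, the coordinates of $u$ perform independent expander walks from uniform starting points, with $m$ steps in total. By~(\ref{eq:walks}) they all stay in a given $S$ with probability at most $(2/C)^m$. The probability in question is thus at most $(2eC^{-1/(8r)})^m\le\theta^m$.
\end{proof}

\section{The Graph Construction}
\label{sec:graph}

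\begin{theorem}[Main Theorem]
There is a constant $c>0$ such that, for every sufficiently large integer $k$, it is NP-hard to distinguish the following cases for an $n$-vertex graph $G$:
\begin{itemize}
\item {\bf Yes:} $G$ is $k$-choosable and $64$-colorable.
\item {\bf No:} Every independent set of $G$ has fewer than $2^{-ck}n$ vertices. In particular, $\ch(G)\ge\chi(G)>2^{ck}$.
\end{itemize}
This holds even for graphs of maximum degree $2^{O(k)}$ and girth $\Omega((\log n)/k)$.
\end{theorem}

\begin{proof}
Let $p=1/(8q)$ and $c=p/2000$. Given $k$, set
\[ \ell=\lceil2^{ck}\rceil,\qquad \mu=\frac1{2\ell},\qquad \kappa=2^{14}\ell^6,\qquad \theta=\frac1{20\kappa^2},\qquad \Delta=8\kappa^4 . \]
Since $\kappa\le\ell^{20}$, for large enough $k$ we have
\begin{equation}\label{eq:k}
pk\ge84\ln\kappa .
\end{equation}
Let $K=K(\mu)$ be as in Lemma~\ref{lem:decode}, and let $\Psi$ be an instance of Lemma~\ref{lem:system} with $\sigma=\mu^2/(2K^2)$.

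Next choose a multiple $r$ of $3$ so large that, with $T=2r\lceil\log_2(4/\theta)\rceil$,
\begin{equation}\label{eq:r}
2^T(|\Sigma|+1)^r\exp\bigl(-2p^2\,2^r(1-p)^{2r}\bigr)\le\theta^{2r}/2 .
\end{equation}
This is possible because $2(1-p)^2>1$ and $T$ is linear in $r$. The choice fixes $H$, $C$ and $\Lambda$. All the quantities so far are bounded in terms of $k$.

Finally, let $m$ be the least multiple of $2r$ with $m\ge8r2^T$ and $2^m\ge|V|(Cm)^{|H|}q^{|\Lambda|}$. For fixed $k$ we have $m=O(1+\log|V|)$. Let $\Phi$ be the seeded system with these parameters.

\medskip\noindent{\sc Vertices.}
The vertices are the pairs $(\omega,x)$, where $\omega$ is a variable of $\Phi$ and $x\in[q]^\Lambda$. Their number is
\begin{equation}\label{eq:n}
n=|V|\,W\,N^{|H|}q^{|\Lambda|}\le(2/\theta)^m=(40\kappa^2)^m ,
\end{equation}
which is polynomial in $|V|$.

\medskip\noindent{\sc Arcs.}
Pick a random constraint $(\omega,\omega',\phi,\phi')$ of $\Phi$ and a uniform $x$, and obtain $x'$ by a $(\phi,\phi')$-step. The constraint together with $x$ and $x'$ is an arc, with tail $(\omega,x)$ and head $(\omega',x')$. Let $\nu$ be its distribution; we consider only arcs in the support. The tail is uniform, $\nu$ is invariant under reversing arcs, and each vertex is the tail of a bounded number of arcs.

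A {\em walk} is now a sequence of arcs, each starting at the head of the previous one. A random walk starts at a uniform vertex and draws each arc from $\nu$ conditioned on its tail. Its constraints form a random walk in $\Phi$. Directions and fresh steps are defined through these constraints.

Consider a walk of length $2r$ with vertices $(\omega_t,x_t)$, $0\le t\le2r$, and directions $h_1,\ldots,h_{2r}$. Call it {\em hitting} if the following holds for every $b\in\F_2^T$, every $S\subseteq\{r+1,\ldots,2r\}$ with no two consecutive elements, and every choice of $\alpha_t\in\Sigma$ for $t\in S$:
\begin{equation}\label{eq:hit}
\E_{\beta}\Bigl[2^{-|\{t\in S\,:\,x_t(z_t)=0\}|}\Bigr]\le(1-p)^{|S|},\qquad\mbox{where } z_t=\Bigl(\alpha_t,\ b+\sum_{j\le t}\beta_jh_j\Bigr)
\end{equation}
and $\beta$ is uniform in $\F_2^{2r}$.

\begin{claim}\label{claim:hit}
A random walk of length $2r$ is hitting with probability at least $1-\theta^{2r}$.
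\end{claim}
\begin{proof}
The directions are independent and uniform in $H$, so they are linearly dependent with probability at most $2^{2r-T}\le\theta^{2r}/2$. Condition on a sequence of constraints with linearly independent directions. Then $x_0,\ldots,x_{2r}$ is a Markov chain, and each $x_t$ is uniform. Fix $b$, a nonempty $S$, and the labels $\alpha_t$.

We first bound the mean of the left side of~(\ref{eq:hit}). Fix $\beta$ and $t\in S$, and condition on $x_0,\ldots,x_{t-2}$. The entry $x_t(z_t)$ is produced by a step of $P$ from a fixed set of $2d$ entries of $x_{t-1}$. By Lemma~\ref{lem:chain}, each of these is $0$ with probability at most $1/(q-2d)$. So with probability at least $\frac12$ none of them is $0$. In that case, by the same lemma, $x_t(z_t)=0$ with probability at least $1/q$. Thus $x_t(z_t)=0$ with conditional probability at least $1/(2q)=4p$, and the factor that $t$ contributes to~(\ref{eq:hit}) has conditional mean at most $1-2p$. The earlier elements of $S$ are at most $t-2$, so the left side has mean at most $(1-2p)^{|S|}$.

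Next we show concentration. Let $U$ be the span of $h_{r+1},\ldots,h_{2r}$. In each of the last $r$ steps, any two corresponding fibers lie in the same set $\Sigma\times Q$, where $Q$ is a coset of $U$. Since $x_r$ is uniform, the restrictions of $(x_r,\ldots,x_{2r})$ to the different sets $\Sigma\times Q$ are mutually independent. Once $\beta_1,\ldots,\beta_r$ are fixed, all the $z_t$ with $t\in S$ lie in one such set, and the $2^r$ choices of these bits give distinct cosets. The left side of~(\ref{eq:hit}) is therefore an average of $2^r$ independent random variables with values in $[0,1]$.

To violate~(\ref{eq:hit}), this average must exceed its mean by at least $(1-p)^{|S|}-(1-2p)^{|S|}\ge p(1-p)^r$. By Hoeffding's inequality this has probability at most $\exp(-2p^22^r(1-p)^{2r})$. There are at most $2^T(|\Sigma|+1)^r$ choices of $b$, $S$ and the $\alpha_t$, so~(\ref{eq:r}) finishes the proof.
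\end{proof}

\noindent{\sc Edges.}
Call a walk {\em forbidden} if it is of one of three kinds:
\begin{enumerate}
\item a closed walk of length between $1$ and $m$;
\item a walk of length $2r$ that is not hitting;
\item a walk of length $m$ with more than $m/(4r)$ stale steps.
\end{enumerate}
Consider a sequence $e_1,\ldots,e_M$ of $M=\kappa^2n$ arcs. A {\em trail} in it is a sequence of distinct indices, each with a sign, such that the corresponding arcs form a walk once those with a negative sign are reversed. Define
\[ Z=(\mbox{number of trails whose walk is forbidden})+\frac1\Delta(\mbox{number of trails of length }2). \]

A random walk equals $(f_1,\ldots,f_t)$ with probability $n^{t-1}\prod_j\nu(f_j)$. If the $e_i$ are independent samples from $\nu$, the expected number of trails that form this walk is at most $(2M)^t\prod_j\nu(f_j)$, which is $n(2\kappa^2)^t$ times that probability. Since $2\kappa^2\theta=1/10$, Theorem~\ref{thm:seeded} and Claim~\ref{claim:hit} give
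\[ \E Z\le n\Bigl(2\sum_{t\ge1}10^{-t}+10^{-2r}+10^{-m}+\frac{4\kappa^4}\Delta\Bigr)\le n . \]

The expectation of $Z$ given $e_1,\ldots,e_i$ can be computed in polynomial time. Indeed, there are $n\cdot2^{O(m)}$ walks of length at most $m$, so we can list them and test which are forbidden. For each walk, sum over the at most $2^m$ choices of the steps that are to use indices at most $i$. The number of ways to give these steps distinct indices and signs is a product of falling factorials, one for each arc up to reversal, times a factor $2$ for each step that equals its own reverse. The remaining steps $f$, say $j$ of them, contribute $(M-i)(M-i-1)\cdots(M-i-j+1)\prod_f2\nu(f)$.

Apply Lemma~\ref{lem:sample} to obtain a sequence with $Z\le18n$. From each trail whose walk is forbidden, delete one arc. Also delete all the non-loop arcs at each vertex that meets more than $\Delta$ of them. A vertex that meets $D>\Delta$ such arcs is the middle of at least $D(D-1)\ge D\Delta$ trails of length $2$. Hence at most $Z\le18n$ arcs are deleted in all.

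The remaining arcs, with their orientations ignored, are the edges of $G$. The graph $G$ is simple, has maximum degree at most $\Delta$, and has girth greater than $m$. By~(\ref{eq:n}), this gives the bounds on degree and girth in the theorem. Moreover, no path of $G$, traversed in either direction, is a forbidden walk.

\begin{lemma}[Completeness]
If $\Psi$ is satisfiable, then $G$ is $q$-colorable and $k$-choosable.
\end{lemma}
\begin{proof}
Let $a$ satisfy $\Psi$. For every $s$ the assignment $a_s$ satisfies $\Phi$, so $(\omega,x)\mapsto x(a_s(\omega))$ is a proper $q$-coloring of $G$. In particular
\[ I(s)=\{(\omega,x):x(a_s(\omega))=0\} \]
is an independent set.

Let $y_0,\ldots,y_m$ be a path in $G$. Cut it into $m/(2r)$ consecutive {\em windows} of $2r$ steps, and call a window {\em clean} if all its steps are fresh steps of the whole path. The path has at most $m/(4r)$ stale steps, so at least $m/(4r)$ windows are clean. Call $S\subseteq\{1,\ldots,m\}$ {\em admissible} if it has no two consecutive elements and each of its elements is one of the last $r$ positions of a clean window.

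\begin{claim}\label{claim:path}
If $S$ is admissible and $s$ is uniformly random, then $\E\bigl[2^{-|\{t\in S\,:\,y_t\in I(s)\}|}\bigr]\le(1-p)^{|S|}$.
\end{claim}
\begin{proof}
Take a clean window that starts at $y_i$, and condition on the values of $s$ on all the seeds held by the variables of $y_0,\ldots,y_i$. This determines which of these vertices lie in $I(s)$. It also determines the $\F_2^T$-component $b$ of the label that $a_s$ gives the variable of $y_i$.

The $j$th step of the window replaces one seed by another. By~(\ref{eq:As}) it adds $\beta_jh_j$ to that component, where $h_j$ is the direction of the step and $\beta_j$ is the sum of the bits on the two seeds. The incoming seed has not been held before, so $\beta_1,\ldots,\beta_{2r}$ are conditionally independent and uniform. The window is a path of $G$, hence it is hitting. Apply~(\ref{eq:hit}) with the labels $\alpha_t$ given by $a$. If $S'$ is the part of $S$ in this window, then the factor contributed by $S'$ has conditional mean at most $(1-p)^{|S'|}$. Applying this to the clean windows from last to first proves the claim.
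\end{proof}

Now let $L$ be any assignment of lists of size $k$. For each color $\xi$ choose a uniformly random $s_\xi$, independently of the other colors. Say that $\xi\in L(y)$ is {\em granted} to $y$ if $y\in I(s_\xi)$. Call $y$ {\em poor} if it is granted at most one color. Let $G'$ be the spanning subgraph of $G$ formed by the edges with at least one poor end.

Fix a path of length $m$ and an admissible set $S$. For each color $\xi$, the set $S_\xi=\{t\in S:\xi\in L(y_t)\}$ is admissible, and $\sum_\xi|S_\xi|=k|S|$. Let $Y$ be the number of pairs $(t,\xi)$ with $t\in S$ and $\xi$ granted to $y_t$. By Claim~\ref{claim:path} and the independence of the $s_\xi$, we have $\E[2^{-Y}]\le(1-p)^{k|S|}$. Therefore
\[ \Pr[y_t\mbox{ is poor for all }t\in S]\le\Pr[Y\le|S|]\le(2e^{-pk})^{|S|} . \]

Suppose that the path lies in $G'$. Divide the last $r$ positions of each clean window into consecutive triples. One of the first two vertices of each triple is poor. Choosing one such vertex from each triple gives an admissible set of positions of poor vertices, of size at least $\frac r3\cdot\frac m{4r}=\frac m{12}$.

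There are at most $n\Delta^m$ paths of length $m$, and at most $2^m$ sets $S$ for each. By~(\ref{eq:n}) and~(\ref{eq:k}), the probability that $G'$ contains a path of length $m$ is at most
\[ n(2\Delta)^m(2e^{-pk})^{m/12}\le\bigl(640\kappa^6\cdot2^{1/12}\kappa^{-7}\bigr)^m<1 . \]
Fix an outcome with no such path. Every cycle of $G$ is longer than $m$, so $G'$ is a forest.

Allow each poor vertex its whole list, and each other vertex the colors granted to it. Every vertex is allowed at least two colors, so the forest $G'$ has a proper coloring by allowed colors. An edge of $G$ outside $G'$ has no poor end. If both its ends received a color $\xi$, they would both lie in the independent set $I(s_\xi)$, which is impossible. So we have properly colored $G$ from the lists $L$.
\end{proof}

\begin{lemma}[Soundness]
If $\Psi$ is $\sigma$-sound, then every set of at least $n/\ell$ vertices contains an edge of $G$.
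\end{lemma}
\begin{proof}
Let $I$ be such a set, so that its density is at least $2\mu$. Put $F_\omega=\{x:(\omega,x)\in I\}$, and call $\omega$ {\em heavy} if $F_\omega$ has density at least $\mu$. At least a $\mu$ fraction of the variables are heavy. By~(\ref{eq:dense}), both variables of a random constraint are heavy with probability at least $\mu^2$.

Call a constraint $(\omega,\omega',\phi,\phi')$ {\em decodable} if $\phi(\Dec(F_\omega))$ meets $\phi'(\Dec(F_{\omega'}))$. Form two independent random assignments, each giving $\omega$ a uniform element of $\Dec(F_\omega)$, or an arbitrary label if this set is empty. The pair satisfies each decodable constraint with probability at least $1/K^2$. By Theorem~\ref{thm:seeded}, $\Phi$ is $\sigma$-sound, so a random constraint is decodable with probability at most $K^2\sigma=\mu^2/2$.

Hence, with probability at least $\mu^2/2$, a random constraint has two heavy variables and is not decodable. By Lemma~\ref{lem:decode}, a random arc has both ends in $I$ with probability at least
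\[ \frac{\mu^2}2\cdot\frac{\mu^4}2=\frac1{256\,\ell^6}=\frac{64}\kappa . \]
A loop is a closed walk of length $1$, so $\nu[I]\ge64/\kappa-2\theta$. By Lemma~\ref{lem:sample}, the number of arcs inside $I$ that survive the deletions is at least
\[ \kappa^2n\Bigl(\frac{64}\kappa-2\theta\Bigr)-21\kappa n-18n\ge(43\kappa-19)n>0 . \qedhere \]
\end{proof}

The graph $G$ is computed from $\Psi$ in deterministic polynomial time. Since $q=64$ and $\ell\ge2^{ck}$, the theorem follows from the last two lemmas and Lemma~\ref{lem:system}.
\end{proof}

\end{document}
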